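\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vr}{\varrho}
\newcommand{\bbs}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathsf P}
\newcommand{\sm}{\mathsf m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\sk}{\mathsf k}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title[Finite-time contact in compressible fluid-structure interaction]{Finite-time contact for a compressible fluid-structure interaction problem with slip boundary conditions}
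\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A barotropic viscous gas fills a periodic channel between a rigid bottom and a damped elastic plate, and slips along both walls according to Navier's law. The existence theory for this system stops if the plate touches the bottom. We prove that this happens. For every adiabatic exponent $\gamma\ge1$, all friction coefficients, and viscosities with $\lambda>4(\gamma-1)\mu$, there is an open set of symmetric planar data for which the unforced strong solution reaches contact at a finite time $T$. The set contains smooth data with constant density. We also determine the singularity: the gap closes like $(T-t)^2$, the load concentrates into a point force, and the density blows up with an explicit exponent.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether an elastic plate can squeeze out a layer of compressible viscous fluid and hit a rigid wall in finite time. The possibility of such contact is the reason why existence theorems in fluid-structure interaction are local in time. It is also a main motivation for replacing the no-slip condition by Navier's.

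\subsection{Model description}
Let $\Gamma=\mathbb R/\mathbb Z$, identified with $[-\frac12,\frac12]$. The plate has height $h(t,x)>0$, and the fluid occupies $\Omega=\Omega_{h(t)}=\{(x,z):x\in\Gamma,\ 0<z<h(t,x)\}$. Put $N=(-h_x,1)$ and $J=|N|$, and let $n=N/J$ and $\tau=(1,h_x)/J$. With $D_t=\partial_t+u\cdot\nabla$, the density $\vr$, the velocity $u$ and the height satisfy
\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
&D_t\vr+\vr\Div u=0,\qquad \vr D_tu=\Div\sigma&&\quad\text{in }\Omega,\\
&h_{tt}+h_{xxxx}-\nu_sh_{txx}=P-p_e,\qquad P=-e_2\cdot\sigma N&&\quad\text{on }\Gamma,\label{eq:plate}\\
&u\cdot N=h_t,\qquad \big(\sigma n+\alpha(u-h_te_2)\big)\cdot\tau=0&&\quad\text{at }z=h,\label{eq:top}\\
&u_2=0,\qquad \mu\partial_zu_1=\alpha_0u_1&&\quad\text{at }z=0.\label{eq:bot}
\end{alignat}
\end{subequations}
Here $\sigma=\bbs(\nabla u)-p\mathbb I$, $\bbs(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda\Div u\,\mathbb I$ and $p=\vr^\gamma$. Throughout,
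\[
\gamma\ge1,\qquad \mu,\nu_s>0,\qquad \lambda,\alpha,\alpha_0\ge0,\qquad \nu:=2\mu+\lambda,
\]
and the outer pressure $p_e\ge0$ is constant. There is no other force. A solution of \eqref{eq:sys}, extended constantly in a second horizontal variable, solves the three-dimensional slab model of Liu--Mitra--Ne\v casov\'a \cite{LMN}.

We work with \emph{symmetric} solutions: $\vr$, $h$, $u_2$ are even in $x$ and $u_1$ is odd. The initial values $(\vr^0,u^0,h^0,h^1)$ of $(\vr,u,h,h_t)$ are \emph{admissible} if they are symmetric, belong to $W^{1,4}\times H^2\times H^4\times H^2$, satisfy \eqref{eq:top}--\eqref{eq:bot}, and $\vr^0,h^0$ are bounded away from zero. Admissible data carry the topology of this product space after the change of variable $y=z/h^0(x)$.

\subsection{Literature review}
Weak solutions up to a possible contact were constructed by Chambolle--Desjardins--Esteban--Grandmont \cite{CDEG} for incompressible fluids and by Breit--Schwarzacher \cite{BS} for compressible ones. With Navier slip, see \cite{MC,MR} in the incompressible case and \cite{LMN} in the compressible case. Strong solutions with slip are studied in \cite{DT,BDN}. These works do not decide whether contact occurs.

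For rigid bodies the role of the boundary condition is well understood. No-slip prevents collision in the planar setting of Hillairet \cite{H}, while G\'erard-Varet--Hillairet--Wang \cite{GHW} proved that slip lets a falling ball reach a wall. Collisions of rigid bodies of limited smoothness in a compressible fluid were obtained in \cite{JNOR}; see also the survey \cite{O}.

For an elastic wall the shape of the gap is unknown too. Under no-slip, Grandmont--Hillairet \cite{GH} proved that a damped beam never touches the bottom of a periodic channel of incompressible fluid, and Liu \cite{L} removed the damping. For compressible fluids there is a conditional no-contact theorem by Breit--Roy \cite{BR}. The closest result to ours is due to Tawri--Ward \cite{TW}. They prove finite-time contact for weak solutions with slip, for an incompressible fluid in an open planar channel with prescribed outlet flux and pressure data. Their proof is a global test function argument driven by these data. Here the fluid is compressible, the system is closed and unforced, and we describe the singularity itself.

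\subsection{Main results}
The first theorem provides the solutions.

\begin{theorem}[Strong solution, proved in Section \ref{sec:strong}]\label{thm:lwp}
For admissible data, \eqref{eq:sys} has a unique maximal symmetric strong solution on an interval $[0,T)$, in the sense of Definition \ref{def:strong}. If $T<\infty$, then
$\|u\|_{H^2}+\|h\|_{H^4}+\|h_t\|_{H^2}+\|\vr\|_{W^{1,4}}+\|1/\vr\|_\infty+\|1/h\|_\infty$ is unbounded on $[0,T)$.
\end{theorem}

For a curvature $\kappa>0$ define
\begin{equation}\label{eq:const}
m=2\mu+\frac{\alpha+\alpha_0}{\kappa},\qquad A=\frac{\nu}{\nu+m},\qquad
\vartheta(\kappa)=2(1-A),\qquad \cK(\kappa)=\pi\sqrt{2/\kappa}\;mA.
\end{equation}
Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and put $\chi_r=\chi(\cdot/r)$. The main result follows. A quantitative version is Theorem \ref{thm:full}.

\begin{theorem}[Finite-time contact, proved in Section \ref{sec:contact}]\label{thm:main}
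Assume $\lambda>4(\gamma-1)\mu$. There is a nonempty open set of admissible data, containing $C^\infty$ data with $\vr^0\equiv1$, for which $T<\infty$ and the following holds as $t\to T$.
\begin{enumerate}
\item[(i)] $h(t)\to h_*$ in $C^2(\Gamma)$. The limit vanishes exactly at $x=0$, and $\kappa_*=h_*''(0)>0$.
\item[(ii)] The limit $F_*=\lim_{r\to0}\int_\Gamma h_*''\chi_r''$ exists and is positive, so the plate carries a point force. Moreover
\[
\min_\Gamma h(t)=\Big(\frac{F_*\,(T-t)}{2\cK(\kappa_*)}\Big)^2(1+o(1)).
\]
\item[(iii)] The density stays bounded away from zero, and $\vr(t,0,z)$ is comparable to $(T-t)^{-\vartheta(\kappa_*)}$, uniformly in $z$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma>\frac32$ and $\nu_s>0$, the existence theorem of \cite{LMN} gives a weak solution that either is global or ends in contact. Before $T$, our solutions are three-dimensional finite energy solutions of that system. So for every such $\gamma$, and $\lambda$ as above, contact cannot be excluded, even for smooth data without vacuum.
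\end{remark}

\begin{remark}
The condition on $\lambda$ says that $\gamma\vartheta(\kappa)<1$ for large $\kappa$. This is exactly when the pressure in the gap, of size $(T-t)^{-\gamma\vartheta}$, stays below the viscous stress, of size $(T-t)^{-1}$. We do not treat the other range of $\lambda$, the case $\nu_s=0$, or nonsymmetric perturbations. Our data start with a narrow gap.
\end{remark}

\subsection{Technical discussions}
Near contact, $h\approx\ell^2+\kappa x^2/2$, and the gap closes at speed $V=-2\ell\dot\ell$. The vertical means of $u_1$ and of the effective viscous flux $G=\nu\Div u-p$ nearly solve a pair of ordinary differential equations. These have the explicit solution $AVx/h$, $-mAV/h$, which exerts the force $\cK(\kappa)V/\ell$. Hence $\ell$ decreases at a definite speed as long as the force and the curvature stay positive. This is the lubrication mechanism known for rigid bodies \cite{GHW}. For a plate, however, both quantities are unknown, and the plate might flatten or stop pushing.

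We exclude this by showing that a second-order energy grows at most like $\log(1/\ell)$. While $\ell$ halves, the force and the curvature then change by a positive power of $\ell$, and these changes are summable. The use of $G$, the vorticity and the material acceleration is due to Hoff \cite{Ho1,Ho2}. Time-differentiated estimates for a fluid coupled to a beam were used by Schwarzacher--Su \cite{SS}. What is new is the control of such estimates as the gap closes. The material acceleration matters here because we can bound $\nabla\vr$ only by a large power of $1/\ell$. In our estimates this gradient appears only with arbitrarily small exponents.

\subsection{Outline}
Section \ref{sec:pre} collects identities and inequalities in thin domains. Section \ref{sec:strong} constructs strong solutions. Section \ref{sec:contact} proves contact. The acceleration identity is derived in the appendix.

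\section{Preliminaries}\label{sec:pre}

\subsection{Notation and auxiliary identities}
We write $\|\cdot\|_q$ for the $L^q$ norm, on $\Omega$ for fluid quantities and on $\Gamma$ for functions of $x$ alone, and $\|\cdot\|=\|\cdot\|_2$. Put
\[
y=z/h,\qquad s=\sqrt h,\qquad [f](x)=\|f(x,\cdot)\|_{L^2(0,h(x))}.
\]
Let $f^+$ and $f^-$ be the top and bottom traces of $f$, and $\bar f$ its vertical mean. Then $|f-\bar f|\le s[\partial_zf]$. Further, set
\begin{gather*}
a=D_tu,\qquad \omega=\curl u=\partial_xu_2-\partial_zu_1,\qquad G=\nu\Div u-p,\qquad \sk=D_th_x=h_{tx}+u_1h_{xx},\\
\fa(u,\varphi)=\int_\Omega\bbs(\nabla u):\nabla\varphi+\int_\Gamma\big(\alpha J^3u_1^+\varphi_1^++\alpha_0u_1^-\varphi_1^-\big).
\end{gather*}
The momentum equation reads
\begin{equation}\label{eq:CR}
\Div(G,-\mu\omega)=\vr a_1,\qquad \curl(G,-\mu\omega)=-\vr a_2 .
\end{equation}
On the top, \eqref{eq:top} gives $\sigma N=-PN-\alpha J^3u_1e_1$. A direct computation gives also $\sigma N=GN+2\mu\partial_x(u_2^+,-u_1^+)-\mu\omega(1,h_x)$. Since $u_2^+=h_t+h_xu_1^+$, we obtain
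\begin{equation}\label{eq:bdry}
\mu\omega^+=2\mu J^{-2}\sk^++\alpha Ju_1^+,\qquad \mu\omega^-=-\alpha_0u_1^-,\qquad
P=-G^++2\mu\partial_x(u_1^+)+\mu h_x\omega^+ .
\end{equation}
For a scalar $\zeta$ and a field $v$, let $v^\zeta=(v_1+\zeta v_2,\,v_2-\zeta v_1)$. Then
\begin{equation}\label{eq:rot}
|\Div v^\zeta|+|\curl v^\zeta|\le C(1+|\zeta|)(|\Div v|+|\curl v|)+C|\nabla\zeta||v| .
\end{equation}
If $\zeta^+=h_x$ and $\zeta^-=0$, the traces of $v_2^\zeta$ are $v^+\cdot N$ and $v_2^-$.

\subsection{Geometric settings and regularities}
In this subsection $h>0$ and $\|h\|_{C^2}\le K_0$. The constants in $\lesssim$ depend on $K_0$ but \emph{not on $\min h$}. Positivity gives $|h_x|\lesssim s$. We cover $\Omega$ by \emph{cells} $\Omega\cap\{|x-x_i|<\epsilon h(x_i)\}$, with $\epsilon=\epsilon(K_0)$ small, so that the doubled cells have bounded overlap. On a doubled cell $h$ is comparable to $h(x_i)$. After dilation by $1/h(x_i)$, the cells are uniformly star-shaped and have uniformly $C^2$ tops. So the Sobolev and Korn \cite{KO} inequalities, and the local $W^{1,q}$ and $W^{2,q}$ estimates for the Dirichlet Laplacian \cite{GT,JK}, hold on them with uniform constants.

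\begin{lemma}\label{lem:korn}
Let $f\in H^1(\Omega)^2$ with $f_2^-=0$. Then $\|\nabla f\|^2\lesssim\fa(f,f)$. If also $f_1$ is odd and $h\ge x^2/K_0$, then
\[
\|f/s\|+\big\|\sup_z|f|\big\|_{L^2(\Gamma)}+\sup_x s^{-1/2}[f]+\|s^{-1/4}f\|_4\lesssim\|\nabla f\| .
\]
\end{lemma}
\begin{proof}
On a cell, Korn's inequality bounds $f$ modulo a rigid motion by $\nabla f+\nabla f^\top$. The condition $f_2^-=0$ bounds the rotation. Summing over cells gives the first claim.

Next, $|f-\bar f_1e_1|\lesssim s[\nabla f]$ and $s|\bar f_1'|\lesssim[\nabla f]$. As $\bar f_1(\pm\frac12)=0$, Hardy's inequality gives $\|\bar f_1\|\le2\|x\bar f_1'\|\lesssim\|\nabla f\|$. This bounds the first two terms. For the third, integrate
$|(s^{-1}[f]^2)'|\lesssim s^{-2}[f]^2+s^{-1}[f][\nabla f]+|f^+|^2$.
Finally, $\int_\Omega|f|^4/s\le\sup_x(s^{-1}[f]^2)\int_\Gamma\sup_z|f|^2$.
\end{proof}

\begin{lemma}\label{lem:dc}
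Let $f\in H^1(\Omega)^2$, $H=(\Div f,\curl f)$, and $f_2=\phi$ on $\partial\Omega$. For $2\le q<\infty$ and $j\in\mathbb R$,
\begin{align}
\|s^j\nabla f\|_q&\le C_{q,j}\big(\|s^jH\|_q+\|s^j\nabla\phi\|_q+\|f_2-\phi\|\big),\label{eq:dc1}\\
\|\nabla^2f\|_4&\lesssim(\min h)^{-1}\big(\|H\|_{W^{1,4}}+\|\phi\|_{W^{2,4}}+\|f_2-\phi\|\big).\label{eq:dc2}
\end{align}
\end{lemma}
\begin{proof}
The function $g=f_2-\phi\in H_0^1$ solves $\Delta g=\Div F$ with $F=(H_2,H_1)-\nabla\phi$, and $\nabla f_1$ is a linear combination of $H$ and $\nabla f_2$. The local estimates on cells give
$\|s^j\nabla g\|_q\lesssim\|s^jF\|_q+B$, where $B=\|s^jg/h\|_q$.
Test the equation with $\varpi|g|^{q-2}g$, where $\varpi=s^{jq}h^{2-q}$, and note $|\nabla\varpi|\lesssim\varpi/s$. With the vertical Poincar\'e inequality for $|g|^{q/2}$, we get
\[
B^q\lesssim\int\varpi|g|^{q-2}|\nabla g|^2\lesssim B^{q-2}\|s^jF\|_q^2+\int s^2\,|s^jg/h|^q .
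\]
The part of the last integral over $\{s<\epsilon_1\}$ is absorbed if $\epsilon_1$ is small. On the cells meeting $\{s\ge\epsilon_1\}$ use $\|g\|_q\le\epsilon_2\|\nabla g\|_q+C\|g\|$, and absorb again. This proves \eqref{eq:dc1}. The local $W^{2,4}$ estimates give $\|h\nabla^2g\|_4\lesssim\|h\Delta g\|_4+\|\nabla g\|_4$, hence \eqref{eq:dc2}.
\end{proof}

The next lemma is crude, but its constants are polynomial.

\begin{lemma}\label{lem:crude}
Let $h\in H^3$ and $\xi\in H^2(\Gamma)$. Let $u\in H^1$ be a weak solution of $\Div\sigma=f$ with \eqref{eq:top}--\eqref{eq:bot}, where $\xi$ replaces $h_t$. Then
\begin{equation}\label{eq:H2}
\|u\|_{H^2}\le C\big(\|h\|_{H^3},\min h\big)\big(\|f\|+\|p\|_{H^1}+\|\xi\|_{H^2}+\|u\|_{H^1}\big).
\end{equation}
Let $f\in L^4$, $p\in W^{1,4}$ and $\mathcal D=\|f\|_4+\|p\|_4+\|\xi\|_{H^2}+\|u\|_{H^1}$. There is an absolute constant $n_0$ such that, with $\Pi=(1+\|h\|_{H^3}+1/\min h)^{n_0}$,
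\[
\|(u,G,\omega)\|_{W^{1,4}}\lesssim\Pi\mathcal D,\qquad \|u\|_{W^{2,4}}\lesssim\Pi(\mathcal D+\|\nabla p\|_4).
\]
\end{lemma}
\begin{proof}
In the variables $(x,y)$, the unknown $w=(u_1,u_2-yh_xu_1)$ has the flat constraints $w_2^+=\xi$, $w_2^-=0$. Subtract an $H^2$ lifting of $\xi$ and take difference quotients in $x$. The worst commutator, $h_{xxx}w_1$, is in $L^2$ because $H^1\subset L^\infty_xL^2_y$. This bounds $\partial_xw$ in $H^1$, and the equation then bounds $\partial_y^2w$. So \eqref{eq:H2} holds, and \eqref{eq:CR}, \eqref{eq:bdry} are valid with $f,\xi$ in place of $\vr a,h_t$.

The change of variable $y=z/h$, products and embeddings cost only factors of the form $\Pi$. Recall that $H^k(\Gamma)\subset W^{k-1/4,4}(\Gamma)$, the trace space of $W^{k,4}$. In particular there is $\zeta\in W^{2,4}$ with $\zeta^+=h_x$ and $\zeta^-=0$. Now apply Lemma \ref{lem:dc} four times:
\begin{itemize}
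\item to $(G,-\mu\omega)$ with $q=2$, which bounds $G,\omega$ in $H^1\subset L^4$;
\item to $u^\zeta$ with $q=4$, using \eqref{eq:rot} and $\nu\Div u=G+p$, which bounds $u$ in $W^{1,4}$;
\item to $(G,-\mu\omega)$ with $q=4$, since now $\omega^\pm\in W^{3/4,4}$ by \eqref{eq:bdry};
\item to $u^\zeta$ in the form \eqref{eq:dc2}.
\end{itemize}
Only the last step involves $\nabla p$.
\end{proof}

\section{Existence of Strong Solutions}\label{sec:strong}

Fluid quantities are identified with their pull-backs to $S=\Gamma\times(0,1)$ by $y=z/h$. Function spaces in time refer to these pull-backs.

\begin{definition}\label{def:strong}
A strong solution satisfies \eqref{eq:sys} almost everywhere and attains its data. On compact time intervals, $\vr$ and $h$ are bounded away from zero, and
\begin{gather*}
\vr\in C_tW^{1,4},\qquad u\in L^\infty_tH^2\cap L^2_tW^{2,4}\cap H^1_tH^1\cap W^{1,\infty}_tL^2,\\
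h\in L^\infty_tH^4\cap W_t^{1,\infty}H^2\cap H^2_tH^1\cap W_t^{2,\infty}L^2 .
\end{gather*}
\end{definition}

\subsection{Formulation on a fixed domain}
For a field $w$ on $S$ let $\psi_w=w_2(\cdot,1)$ and $\sP_hw=(w_1,w_2+yh_xw_1)$, so that $(\sP_hw)^+\cdot N=\psi_w$. Let $\cV$ be the space of symmetric $w\in H^1(S)^2$ with $w_2(\cdot,0)=0$ and $\psi_w\in H^1$. Let $\cH$ be its completion for the norm $\|w\|_{L^2(S)}+\|\psi_w\|$. Put
\[
\sm(w,\Theta)=\int_\Omega\vr\,\sP_hw\cdot\sP_h\Theta+\int_\Gamma\psi_w\psi_\Theta,\qquad
\sA(w,\Theta)=\fa(\sP_hw,\sP_h\Theta)+\nu_s\int_\Gamma\psi_w'\psi_\Theta' .
\]
Since $H^1(S)\subset L^\infty_xL^2_y$, these forms depend smoothly on positive $h\in H^2$. The form $\sm$ is coercive on $\cH$, and $\sA+\sm$ is coercive on $\cV$. If $u=\sP_hw$ and $h_t=\psi_w$, then $a=\sP_hw_t+\cN$, where $\cN=y\psi_w'u_1e_2+(u-y\psi_we_2)\cdot\nabla u$. Thus \eqref{eq:sys} becomes
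\begin{gather}
h_t=\psi_w,\qquad \sm(w_t,\Theta)+\sA(w,\Theta)+\int_\Gamma h_{xx}\psi_\Theta''=\langle\sF,\Theta\rangle
\quad\text{for }\Theta\in\cV\text{ with }\psi_\Theta\in H^2,\label{eq:weak}\\
\vr_t+w_1\vr_x+h^{-1}(w_2-y\psi_w)\vr_y+\vr\Div\sP_hw=0\quad\text{on }S,\label{eq:transp}
\end{gather}
where $\langle\sF,\Theta\rangle=\int_\Omega(p\Div\sP_h\Theta-\vr\cN\cdot\sP_h\Theta)-p_e\int_\Gamma\psi_\Theta$.

\subsection{Proof of Theorem \ref{thm:lwp}}
We use an iteration of the type of \cite{CCK}. Let $\mathcal Z$ be the set of symmetric triples $(\vr,w,h)$ on $[0,T_0]$ with initial value $(\vr^0,w^0,h^0)$ and
\begin{gather*}
\|w_t\|_{L^\infty\cH\cap L^2\cV}+\|(\psi_w,h_t)\|_{L^\infty H^2}\le R_1,\qquad
\|w\|_{L^\infty H^2}+\|h\|_{L^\infty H^4}\le R_2,\\
\|\vr\|_{L^\infty W^{1,4}}\le2\|\vr^0\|_{W^{1,4}},\qquad \vr\ge\tfrac12\inf\vr^0,\qquad \|\vr_t\|_{L^\infty L^4}\le R_3 .
\end{gather*}
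It contains the constant triple. We choose $R_1,R_2,R_3$ in this order, and then $T_0$. For small $T_0$, elements of $\mathcal Z$ satisfy $\|w-w^0\|_\cV+\|h-h^0\|_{H^3}\le1$ and $h\ge\frac12\min h^0$. Given $(\tilde\vr,\tilde w,\tilde h)\in\mathcal Z$, evaluate $\sm,\sA,\sF$ at it and solve the linear problem \eqref{eq:weak} for $(w,h)$. Then solve \eqref{eq:transp} with this $w$ and with $\tilde h$.

\emph{Step 1: the linear problem.} Use Galerkin spaces containing $w^0$. The data satisfy the boundary conditions, so an integration by parts shows that $\sm(w_t(0),\cdot)$ is a bounded functional on $\cH$. The Galerkin value of $w_t(0)$ is the $\sm$-orthogonal projection of this $w_t(0)$. With primes denoting time derivatives of the forms,
\begin{gather*}
|\sm'(\Theta,\Theta)|\le C_R\|\Theta\|_\cH\|\Theta\|_\cV,\qquad |\sA'(w,\Theta)|\le C_R\|w\|_\cV\|\Theta\|_\cV,\\
|\langle\sF',\Theta\rangle|\le C_R\big(\|\Theta\|_\cV+\|\tilde w_t\|_\cV\|\Theta\|_\cH\big).
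\end{gather*}
The last bound uses $\|\partial_t\tilde\cN\|\le C_R(1+\|\tilde w_t\|_\cV)$. Differentiate \eqref{eq:weak} and test with $w_t$. For $\mathcal E=\sm(w_t,w_t)+\|\psi_w''\|^2$ this gives
\[
\mathcal E'+c\|w_t\|_\cV^2\le C_R(1+\|\tilde w_t\|_\cV)(1+\mathcal E+\|w\|_\cV^2).
\]
Combine this with $\ddt\|w\|_\cV^2\le2\|w\|_\cV\|w_t\|_\cV$ and pass to the limit. We get a solution with
\begin{equation}\label{eq:E0}
\mathcal E(t)+c\int_0^t\|w_t\|_\cV^2\le\mathcal E(0)+C_R\sqrt t .
\end{equation}
This fixes $R_1$ in terms of the data.

\emph{Step 2: regularity and transport.} The field $\sP_{\tilde h}w$ solves the problem of Lemma \ref{lem:crude} with $f=\tilde\vr(\sP_{\tilde h}w_t+\tilde\cN)$. By interpolation, $\|\tilde\cN\|\le C(R_1)R_2^{1/2}$. So \eqref{eq:H2} and the plate equation give $\|w\|_{H^2}+\|h\|_{H^4}\le C(R_1)R_2^{1/2}\le R_2$ for large $R_2$. Lemma \ref{lem:crude} also gives $\|w\|_{L^2W^{2,4}}\le C(R_2)$. The transport field in \eqref{eq:transp} is tangent to $\partial S$ and is $O(\sqrt{T_0})$ in $L^1W^{1,\infty}$. The zero-order coefficient is $O(\sqrt{T_0})$ in $L^1W^{1,4}$. The bounds on $\vr$ follow, with $R_3=C(R_2)$.

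\emph{Step 3: contraction.} Let $\triangle$ denote differences, and let
$\mathsf d=\|\triangle\vr\|_{L^\infty L^2}+\|\triangle w\|_{L^\infty\cH\cap L^2\cV}+\|\triangle h\|_{L^\infty H^2}$.
The set $\mathcal Z$ is complete for this metric. Test the difference of \eqref{eq:weak} with $\triangle w$. The differences of the coefficients contribute at most
\[
C_R\big(1+\|w_t\|_\cV^{1/2}\big)\big(\|\triangle\tilde\vr\|+\|\triangle\tilde h\|_{H^2}\big)\|\triangle w\|_\cV+C_R\|\triangle\tilde w\|_\cV\|\triangle w\|_\cH .
\]
The difference of \eqref{eq:transp} has a source bounded in $L^2$ by $C_R(\|\triangle w\|_\cV+\|\triangle\tilde h\|_{H^2})$. Gronwall's lemma gives $\mathsf d\le C_RT_0^{1/4}\tilde{\mathsf d}$.

So for small $T_0$ there is a unique fixed point. It is a strong solution, and the same estimate gives uniqueness. As $T_0$ depends only on a bound for the quantity in Theorem \ref{thm:lwp}, the continuation criterion follows. \qed

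\subsection{The acceleration identity}
Applying $D_t$ to $u_2^+=h_t+h_xu_1^+$ gives $a^+\cdot N=h_{tt}+R^+$, where
\[
R=2u_1h_{tx}+u_1^2h_{xx}.
\]
So the corrected acceleration $b=a-yRe_2$ satisfies $b^+\cdot N=h_{tt}$ and $b_2^-=0$. Define
\[
M_1^2=\int_\Omega\vr|b|^2+\|h_{tt}\|^2+\|h_{txx}\|^2 .
\]
At $t=0$, the values of $a$ and $h_{tt}$ are computed from the data by means of \eqref{eq:sys}. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:acc}
For a strong solution, $M_1^2$ agrees almost everywhere with a locally absolutely continuous function on $[0,T)$ that takes this initial value. It satisfies
$\frac12\ddt M_1^2+\fa(b,b)+\nu_s\|h_{ttx}\|^2=\cR(b,h_{tt})$, where
\begin{align*}
\cR(\varphi,\psi)={}&-\int_\Omega\big(\bbs(\nabla(yRe_2))+\mathbb Q\big):\nabla\varphi-\int_\Omega\vr D_t(yR)\varphi_2\\
&+\int_\Gamma P(u_1\psi_x+\sk\varphi_1)^+-\int_\Gamma(\mathsf r^+\varphi_1^++\mathsf r^-\varphi_1^-),
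\end{align*}
with $|\mathbb Q|\le C(|\nabla u|+p)|\nabla u|$ and $|\mathsf r^\pm|\le C(\|h_x\|_\infty)\big(|u|(|\nabla u|+|\sk|)\big)^\pm$.
\end{proposition}

\section{Uniform Estimates and Finite-Time Contact}\label{sec:contact}

Put
\[
\ell=\sqrt{h(t,0)},\qquad V=-h_t(t,0)=-2\ell\dot\ell,\qquad \kappa=h_{xx}(t,0),\qquad L=\log(1/\ell),
\]
with initial values $\ell_0,V_0,\kappa_0$. Evaluate $m$ and $A$ from \eqref{eq:const} at $\kappa(t)$. The energy and dissipation that we control are
\[
M^2=M_1^2+\|h_{xxx}\|^2+\|\nabla u\|^2,\qquad X^2=\|\nabla b\|^2+\|h_{ttx}\|^2 .
\]

\begin{theorem}\label{thm:full}
For every $K\ge2$ there is $\ell_*>0$ with the following property. Let admissible data satisfy $\ell_0\le\ell_*$ and
\begin{equation}\label{eq:H}
\begin{gathered}
h^0(x)\ge\ell_0^2+x^2/K,\qquad K^{-1}\le V_0/\ell_0\le K,\qquad M(0)\le K,\\
K^{-1}\le\vr^0\le K,\qquad \|\nabla\vr^0\|_4\le K,\qquad \gamma\vartheta(\kappa_0)\le1-1/K .
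\end{gathered}
\end{equation}
Then $T\le4K\ell_0$, and (i)--(iii) of Theorem \ref{thm:main} hold.
\end{theorem}

\subsection{Bootstrap assumptions}
Let $\delta=1/(4K)$ and $\beta=(1-2\delta)/\gamma$. Choose $\epsilon_0=\epsilon_0(K)\le1/(2K)$ so that $\vartheta(\kappa)\le\beta-\delta/\gamma$ whenever $|\kappa-\kappa_0|\le\epsilon_0$. An exponent $n_1=n_1(K)$ will be fixed in Lemma \ref{lem:rho}. Until Section \ref{sec:close} we work on an interval $[0,t_1]\subset[0,T)$ on which
\begin{equation}\label{eq:B}
\begin{gathered}
\|h_{xx}-h^0_{xx}\|_\infty\le\epsilon_0,\qquad \frac1{2K}\le\frac V\ell\le2K,\qquad M\le L,\\
\frac1{2K}\le\vr\le Ls^{-\beta},\qquad \|\nabla\vr\|_4\le\ell^{-n_1}.
\end{gathered}
\end{equation}
Then $-K\le\dot\ell\le-1/(4K)$, and $s$ is comparable to $\ell+|x|$. Also $h_{xx}\ge1/K$ on $[0,x_1]$ for some $x_1=x_1(K)>0$. By symmetry and \eqref{eq:B},
\begin{equation}\label{eq:small}
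|h_{tx}|+|h_{xx}-\kappa|\lesssim Ls^{1/2},\qquad |h_t+V|\lesssim Ls^{3/2},\qquad p\le L^\gamma s^{2\delta-1}.
\end{equation}

We use three conventions.
\begin{itemize}
\item Constants in $\lesssim$ depend only on $K$ and the physical parameters.
\item $L^*$ denotes any quantity bounded by $CL^n$, with such constants $C,n$.
\item $\Lambda$ denotes any quantity that is bounded by $C_\eta(\ell^{-1}(1+X))^\eta$ for every $\eta>0$. Only $C_\eta$ may depend on $n_1$. In each use it can be replaced by $1$ after decreasing $\ell_*$.
\end{itemize}
Estimates at a fixed time are meant for almost every time.

The leading part of the velocity will be
\[
U=\big(U_1,\;y(h_xU_1-V)\big),\qquad U_1=\frac{AV}{h}\,\frac{\sin2\pi x}{2\pi}.
\]
Direct differentiation gives
\begin{equation}\label{eq:U}
U^+\cdot N=-V,\qquad |U|+s|\nabla U|+|\curl U|\lesssim \frac Vs,\qquad \Div U=-(1-A)\frac Vh+O(V).
\end{equation}

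\subsection{The vertically averaged system}

\begin{lemma}\label{lem:mean}
We have $\|s^{1/2}\nabla G\|+\|s^{1/2}\nabla\omega\|+\|\sqrt\vr\,a\|\le L^*$, and
\[
|\bar G+mAV/h|\le L^*s^{\delta-1},\qquad |\bar u_1-U_1|\le L^*s^\delta .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Since $\vr\lesssim L/s$ and $|R|\lesssim L|u|+|u|^2$, Lemma \ref{lem:korn} gives $\|\sqrt\vr R\|\le L^*$. Hence $\|\sqrt\vr\,a\|\le L^*$. Also $\|G\|+\|\omega\|\le L^*$. By \eqref{eq:bdry}, $\mu\omega$ agrees on $\partial\Omega$ with $\phi=y(2\mu J^{-2}\sk+\alpha Ju_1)-(1-y)\alpha_0u_1$, and
\[
|\nabla\phi|\lesssim s^{-2}(|u_1|+|h_{tx}|)+|\nabla u|+|h_{txx}|+|u_1||h_{xxx}| .
\]
Apply \eqref{eq:dc1} to \eqref{eq:CR}. Using Lemma \ref{lem:korn} and $[u_1]\le s|\bar u_1|+s^2[\nabla u]$, we get
\begin{equation}\label{eq:gradG}
\|s^j\nabla G\|+\|s^j\nabla\omega\|\le L^*+C\|s^{j-1}\bar u_1\|_{L^2(\Gamma)},\qquad j\in\{\tfrac12,1\}.
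\end{equation}
For $j=1$ the right side is at most $L^*$. In particular $|\bar G|+|\bar u_1|\le L^*$ for $|x|\ge x_1$. By symmetry it remains to study $[0,x_1]$.

\emph{Step 2.} Let $Q=h\bar u_1$. Integrate $\nu\Div u=G+p$ and $G_x-\mu\omega_z=\vr a_1$ in $z$, and use \eqref{eq:bdry}:
\[
Q'=-h_t+\frac h\nu(\bar G+\bar p),\qquad \bar G'=\frac{cQ}{h^2}+\frac Eh,\qquad c=2\mu J^{-2}h_{xx}+\alpha J+\alpha_0,
\]
where
\[
E=\int_0^h\vr a_1\,dz+h_x(G^+-\bar G)+2\mu J^{-2}h_{tx}+(c-\alpha_0)(u_1^+-\bar u_1)+\alpha_0(u_1^--\bar u_1).
\]
On $[0,x_1]$ the coefficient $c$ is bounded above and below by positive constants. Since $c(0)=m\kappa$, we have $|cx-mh_x|\lesssim Ls^{3/2}$. Set $g=\bar G+mAV/h$ and $q=Q-AVx$. The identity $1-mA/\nu=A$ and \eqref{eq:small} give
\[
g'=\frac{cq}{h^2}+e_1,\qquad q'=\frac{hg}\nu+e_2,\qquad q(0)=0,
\]
with $|e_2|\le L^*s^{1+\delta}$ and
$|e_1|\lesssim s^{-1}[\vr a]+[\nabla G]+s^{-1}[\nabla u]+Ls^{-3/2}$.
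By the Cauchy--Schwarz inequality and Step 1,
\[
\int_x^{x_1}|e_1|\le L^*s(x)^{-(1+\beta)/2}\le L^*s(x)^{\delta-1}.
\]
Thus $\tilde g=g+\int_x^{x_1}e_1$ satisfies $\tilde g'=cq/h^2$ and
\[
\Big|\Big(\frac{h^2}c\tilde g'\Big)'-\frac h\nu\tilde g\Big|\le L^*s^{1+\delta},\qquad \tilde g'(0)=0,\qquad |\tilde g(x_1)|\le L^* .
\]
Define a barrier $g_0$ by $(h^2g_0'/c)'=-s^{1+\delta}$, $g_0'(0)=0$ and $g_0(x_1)=1$. Integrating twice gives $1\le g_0\lesssim s^{\delta-1}$. The maximum principle yields $|\tilde g|\le L^*g_0$. Hence $|g|\le L^*s^{\delta-1}$, and then $|q|\le L^*s^{2+\delta}$. These are the two pointwise bounds.

In particular $|\bar u_1|\le L^*$, and \eqref{eq:gradG} with $j=\frac12$ completes the proof.
\end{proof}

\subsection{Pointwise description of the flow}

\begin{lemma}\label{lem:point}
The field $v=u-U$ satisfies $|v|+s|\nabla v|\le\Lambda s^\delta$.
\end{lemma}
\begin{proof}
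Lemmas \ref{lem:korn} and \ref{lem:crude} give an exponent $n_2$, independent of $n_1$, such that
\begin{equation}\label{eq:poly}
\|\nabla(u,G,\omega)\|_4\le\ell^{-n_2}(1+X),\qquad \|\nabla v\|_{C^{1/2}}\le\ell^{-n_1-n_2}(1+X).
\end{equation}
For the second bound we used $W^{2,4}\subset C^{1,1/2}$ and $h\in H^3\subset C^{2,1/2}$.

Interpolate the first bound with the $L^2$ bounds on $\nabla u$, $s^{1/2}\nabla G$ and $s^{1/2}\nabla\omega$. Take an exponent $q>2$ close to $2$, and apply Morrey's inequality on cells. On each cell, the oscillation of $u$ is at most $\Lambda$, and those of $G$ and $\omega$ are at most $\Lambda s^{-1/2}$. By Lemma \ref{lem:mean} and $\mu\omega^-=-\alpha_0u_1^-$,
\[
|G+mAV/h|+|\omega|\le\Lambda s^{\delta-1}.
\]
Since $mA/\nu=1-A$, \eqref{eq:small} and \eqref{eq:U} give $|\Div v|+|\curl v|\le\Lambda s^{\delta-1}$.

Apply \eqref{eq:dc1} to $v^\zeta$ with $\zeta=yh_x$ and $\phi=y(h_t+V)$. Here $|\nabla\zeta|\lesssim1/s$ and $|\nabla\phi|\lesssim Ls^{-1/2}$. For every $2\le q<\infty$, \eqref{eq:rot} yields
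\[
\|s^{1-\delta}\nabla v\|_q\le C_q\big(\Lambda+\|s^{-\delta}v\|_q\big).
\]
On $\{s<\epsilon_1\}$ use $|\bar v_1|\le L^*s^\delta$, $v_2^-=0$ and the vertical Poincar\'e inequality. Elsewhere use Sobolev's inequality. This gives
\[
\|s^{-\delta}v\|_q\le C_{q,\epsilon_1}L^*+C\epsilon_1\|s^{1-\delta}\nabla v\|_q .
\]
For small $\epsilon_1$ we obtain $\|s^{1-\delta}\nabla v\|_q\le C_q\Lambda$. On a cell,
\[
\|\nabla v\|_\infty\le C_q\big(h^{-2/q}\|\nabla v\|_q+\|\nabla v\|_q^{1-\theta}\|\nabla v\|_{C^{1/2}}^{\theta}\big),\qquad \theta=\frac4{q+4}.
\]
As $q$ is arbitrary, \eqref{eq:poly} gives $|\nabla v|\le\Lambda s^{\delta-1}$. Finally $|v|\lesssim|\bar v_1|+h\sup_z|\nabla v|$.
\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{lem:M}
We have $\ddt M^2+c_0X^2\lesssim1/\ell$ with $c_0=c_0(K)>0$. Consequently
\begin{equation}\label{eq:Mlog}
M^2\le K^2+C\log\frac{\ell_0}\ell,\qquad \int_0^{t_1}\big(\ell^{\delta/2}X^2+\Lambda\ell^{\delta-1}\big)\,dt\lesssim\ell_0^{\delta/2}.
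\end{equation}
\end{lemma}
\begin{proof}
Let $\cB=1+\Lambda s^\delta$. By Lemma \ref{lem:point}, \eqref{eq:small} and \eqref{eq:U},
\[
|u|+|h_{tx}|+|\sk|+s\big(|\nabla u|+p+|P|+|D_ty|\big)\lesssim\cB .
\]
Here $hD_ty=u_2-y(h_t+u_1h_x)$. Since $\int_\Gamma s^{-2}\lesssim\ell^{-1}$ and $\int_\Gamma s^{\delta-2}\lesssim\ell^{\delta-1}$,
\[
\Big(\int_\Gamma\cB^4s^{-2}\Big)^{1/2}\lesssim Y:=\ell^{-1/2}+\Lambda\ell^{(\delta-1)/2}.
\]
The point is that the leading term of $Y$ does not involve $M$.

We estimate $\cR(b,h_{tt})$. First,
\[
|\nabla(yR)|+|\mathbb Q|\lesssim\cB^2\big(s^{-2}+|h_{txx}|+|h_{xxx}|\big),
\]
and the right side is $O(Y)$ in $L^2(\Omega)$. The boundary coefficients $Pu_1$, $P\sk$ and $\mathsf r^\pm$ are $O(\cB^2/s)$, hence $O(Y)$ in $L^2(\Gamma)$. By Lemma \ref{lem:korn}, $\|b^\pm\|\lesssim X$. Next,
\[
D_tR=2a_1\sk+2u_1h_{ttx}+3u_1^2h_{txx}+u_1^3h_{xxx}.
\]
As $\vr\le Ls^{-\beta}$ with $\beta<1$, this gives $\|\sqrt\vr\,D_t(yR)\|\le\Lambda(1+X)$, while $\|\sqrt\vr\,b\|\le L$. Altogether $|\cR(b,h_{tt})|\lesssim Y(1+X)$.

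For the other two parts of $M^2$, test \eqref{eq:plate} with $h_{xxxx}$, and use $D_t\nabla u=\nabla a-\nabla u\nabla u$:
\begin{align*}
\ddt\|h_{xxx}\|^2&\lesssim\|P\|^2+L^2\lesssim Y^2,\\
\ddt\|\nabla u\|^2&\lesssim\|\nabla u\|\big(\|\nabla a\|+\|\nabla u\|_4^2\big)\lesssim L(X+Y).
\end{align*}
Choose $\eta$ in the definition of $\Lambda$ small in terms of $\delta$. Young's inequality then bounds $Y(1+X)$, $Y^2$ and $L(X+Y)$ by $\epsilon X^2+C_\epsilon/\ell$, for any $\epsilon>0$. Proposition \ref{prop:acc} and Lemma \ref{lem:korn} give the differential inequality.

Since $\dot\ell\le-1/(4K)$, integration gives the bound on $M$. Multiplying first by the decreasing function $\ell^{\delta/2}$ gives the bound on $\int\ell^{\delta/2}X^2$. Finally, $\Lambda\ell^{\delta-1}\lesssim\ell^{\delta/2-1}(1+\ell X^2)$.
\end{proof}

\begin{lemma}\label{lem:rho}
For a suitable $n_1=n_1(K)$ and small $\ell_*$, we have $\frac2{3K}\le\vr\lesssim s^{-\beta}$ and $\|\nabla\vr\|_4\le\ell^{1-n_1}$.
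\end{lemma}
\begin{proof}
By \eqref{eq:U} and Lemma \ref{lem:point},
\begin{equation}\label{eq:logrho}
\Big|D_t\log\vr-\frac{\vartheta(\kappa)}2\frac Vh\Big|\le\Lambda\ell^{\delta-1}.
\end{equation}
The right side has a small time integral by \eqref{eq:Mlog}, and $V>0$. This gives the lower bound.

For the upper bound let $\varpi=h+n\ell^2$, where $n$ is large, so that $h\le\varpi\le(n+1)h$. We have $|D_th|=|h_t+u_1h_x|\le C_0V+\Lambda s^{1+\delta}$ with $C_0=C_0(K)$. Therefore
\[
D_t\log\varpi\le-\frac{n-C_0}{n+1}\frac Vh+\Lambda\ell^{\delta-1}.
\]
Fix $n$ with $\beta(n-C_0)/(n+1)\ge\beta-\delta/\gamma\ge\vartheta(\kappa)$. Then $D_t\log(\vr\varpi^{\beta/2})\le\Lambda\ell^{\delta-1}$. Integrating along particle paths gives $\vr\lesssim s^{-\beta}$.

Differentiate the continuity equation, and use $\nu\nabla\Div u=\nabla G+\gamma p\nabla\vr/\vr$ and \eqref{eq:poly}:
\[
\ddt\|\nabla\vr\|_4\le\big(C\ell^{-1}+\Lambda\ell^{\delta-1}\big)\|\nabla\vr\|_4+\ell^{-n_2-2}(1+X).
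\]
Here $C$ comes from $\|\nabla U\|_\infty$ and does not depend on $n_1$. Gronwall's lemma and \eqref{eq:Mlog} give $\|\nabla\vr\|_4\le\ell^{-n_3}$, where $n_3$ is independent of $n_1$. Take $n_1=n_3+1$.
\end{proof}

\subsection{The contact force}
Let $f=\cK(\kappa)V/\ell=-2\cK(\kappa)\dot\ell$ and $F_r=\int_\Gamma h_{xx}\chi_r''$.

\begin{lemma}\label{lem:force}
If $\sqrt\ell\le r\le2\sqrt\ell$, then $|F_r-f|\le L^*\ell^{\delta/2}$. For $0\le t'\le t\le t_1$,
\begin{equation}\label{eq:tele}
|f(t)-f(t')|+\|h_{xx}(t)-h_{xx}(t')\|_\infty\lesssim\ell(t')^{\delta/4}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:plate} and \eqref{eq:bdry},
\[
F_r=-\int_\Gamma G^+\chi_r-2\mu\int_\Gamma u_1^+\chi_r'+\int_\Gamma\big(\mu h_x\omega^+-p_e-h_{tt}+\nu_sh_{txx}\big)\chi_r .
\]
The last integral is at most $L^*r^{1/2}$. We have $|G^+-\bar G|\le s[\nabla G]$ and $|u_1^+-\bar u_1|\le s[\nabla u]$. So replacing the traces by the means also costs at most $L^*r^{1/2}$. Lemma \ref{lem:mean} now gives
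\[
\Big|F_r-mAV\int_\Gamma\frac{\chi_r}h\Big|\le L^*\big(r^\delta+\ell/r\big).
\]
Since $|h-\ell^2-\kappa x^2/2|\lesssim Ls^{5/2}$,
\[
\int_\Gamma\frac{\chi_r}h=\frac{\pi\sqrt{2/\kappa}}\ell+O\big(r^{-1}+L\ell^{-1/2}\big).
\]
This proves the first claim. By continuity it holds at every time.

Suppose next that $\ell(t)\ge\ell(t')/2$. Then $t-t'\lesssim\ell$, and so $\|h_{xx}(t)-h_{xx}(t')\|\lesssim L\ell$. Interpolation with $\|h_{xxx}\|\le L$ gives $\|h_{xx}(t)-h_{xx}(t')\|_\infty\lesssim L\ell^{1/2}$. With $r=\sqrt{\ell(t')}$,
\[
|F_r(t)-F_r(t')|\lesssim L\ell\,r^{-3/2}\lesssim L\ell^{1/4}.
\]
Hence the left side of \eqref{eq:tele} is at most $L^*\ell^{\delta/2}\lesssim\ell(t')^{\delta/4}$. In general, split $[t',t]$ into intervals on which $\ell$ halves, and sum the geometric series.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}\label{sec:close}
For small $\ell_*$, the inequalities \eqref{eq:B} are strict at $t=0$, and all quantities in them are continuous in time. On any interval $[0,t_1]$ where they hold, they are in fact strict:
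\begin{itemize}
\item the first two, by \eqref{eq:tele} with $t'=0$ and $V/\ell=f/\cK(\kappa)$;
\item the third, by \eqref{eq:Mlog};
\item the last two, by Lemma \ref{lem:rho}.
\end{itemize}
So \eqref{eq:B} holds on $[0,T)$. As $\dot\ell\le-1/(4K)$, we get $T\le4K\ell_0$.

If $\ell$ had a positive limit at $T$, then \eqref{eq:B}, Lemma \ref{lem:mean}, \eqref{eq:H2} and \eqref{eq:plate} would bound the quantity in Theorem \ref{thm:lwp}. Therefore $\ell\to0$.

By \eqref{eq:tele}, $h(t)$ converges in $C^2$ to some $h_*\ge x^2/(2K)$ with $h_*(0)=0$. This is (i). Likewise $f(t)$ converges to some $F_*>0$. Hence $\dot\ell\to-F_*/(2\cK(\kappa_*))$, which is the rate in (ii). For small $r$, choose $t$ with $\ell(t)=r^2$. Then
\[
\Big|\int_\Gamma h_*''\chi_r''-F_r(t)\Big|\lesssim r^{-3/2}\int_t^TL\lesssim r^{1/2}\log(1/r),
\]
and Lemma \ref{lem:force} identifies $F_*$ as the limit in (ii).

The segment $x=0$ is transported by the flow, because $u_1=0$ there. On it $V/h=-2\dot\ell/\ell$, and $|\kappa-\kappa_*|\lesssim\ell^{\delta/4}$. By \eqref{eq:logrho} and \eqref{eq:Mlog}, $\log(\vr\,\ell^{\vartheta(\kappa_*)})$ stays bounded on this segment. This is (iii). \qed

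\subsection{Construction of the data and proof of Theorem \ref{thm:main}}
It remains to satisfy \eqref{eq:H} with $K$ independent of $\ell_0$. The difficulty is that the load has size $\ell_0^{-1/2}$ in $L^2$, while $h_{tt}(0)$ must stay bounded. We adjust the initial shape so that it carries the load.

As $\kappa\to\infty$, $\vartheta(\kappa)\to4\mu/(4\mu+\lambda)<1/\gamma$. So we can fix an even $g\in C^\infty(\Gamma)$ that is positive except for $g(0)=0$, with $g''(0)>0$ and $\gamma\vartheta(g''(0))<1$. Let
\[
\mathcal C=\{\ell_0^2+g+\zeta:\ \zeta\text{ even},\ \zeta(0)=0,\ \|\zeta\|_{H^3}\le\epsilon_1\}.
\]
For small $\epsilon_1$, every $h\in\mathcal C$ satisfies the first and last conditions of \eqref{eq:H}, with a uniform $K$.

Let $\epsilon>0$ and $h\in\mathcal C$. Let $u$ minimize $\fa(u,u)$ among symmetric fields with $u_2^-=0$ and $u^+\cdot N=-\epsilon\ell_0$. Then $\Div\bbs(\nabla u)=0$, and \eqref{eq:top}--\eqref{eq:bot} hold with $h_t=-\epsilon\ell_0$. For $\psi\in H^1(\Gamma)$ we have $\|\nabla(y\psi)\|\lesssim\ell_0^{-1/2}\|\psi\|_{H^1}$. Comparison with $-\epsilon\ell_0ye_2$ and Lemma \ref{lem:korn} give $\|\nabla u\|\lesssim\epsilon\ell_0^{1/2}$. The viscous load $P_1=-e_2\cdot\bbs(\nabla u)N$ satisfies $\int_\Gamma P_1\psi=-\fa(u,y\psi e_2)$. Hence
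\[
\|P_1\|_{H^{-1}}\lesssim\epsilon\qquad\text{uniformly in }\ell_0 .
\]
Let $\zeta$ be the even solution of $\zeta''''=P_1-\int_\Gamma P_1$ with $\zeta(0)=0$. Then $\|\zeta\|_{H^3}\lesssim\epsilon$. Fix $\epsilon$ so small that $h\mapsto\ell_0^2+g+\zeta$ maps $\mathcal C$ into itself. This map is continuous in $H^2$, where $\mathcal C$ is compact and convex. Schauder's theorem gives a fixed point $h^0$. Let $u^0$ be the corresponding field, $h^1=-\epsilon\ell_0$ and $\vr^0=1$.

These data are smooth. Indeed, suppose $h^0\in H^{2+j}$, and write $u^0=\sP_{h^0}w$. Differentiating the weak form $j$ times in $x$ on $S$ gives $\partial_x^jw\in H^1$. Hence $P_1\in H^{j-1}$ and $h^0\in H^{3+j}$. So $h^0\in C^\infty$, and $u^0\in C^\infty$ by elliptic regularity.

At $t=0$ we have $a=0$, $\|b\|\lesssim\|u^0\|_4^2\lesssim1$, $h_{txx}=0$ and
\[
h_{tt}=1-p_e+\int_\Gamma P_1-g''''.
\]
Thus \eqref{eq:H} holds with $K$ independent of $\ell_0$. Choose $\ell_0<\ell_*(2K)$. The quantities $\ell_0$, $V_0$, $\kappa_0$ and $M(0)$ depend continuously on admissible data. So \eqref{eq:H} holds with $2K$ in a neighborhood of our data, and Theorem \ref{thm:full} applies there. \qed

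\appendix
\section{Proof of Proposition \ref{prop:acc}}\label{app}

By Definition \ref{def:strong} and $a=\sP_hw_t+\cN$, both $a$ and $b$ belong to $L^\infty_tL^2\cap L^2_tH^1$, and $D_t(yR)\in L^2_tL^2$. Thus $b=\sP_h\mathsf b$ with $\mathsf b\in L^\infty\cH\cap L^2\cV$ and $\psi_{\mathsf b}=h_{tt}$. Put $\mathsf f^+=\alpha J^3u_1^+$ and $\mathsf f^-=\alpha_0u_1^-$. For every $\varphi\in H^1$ with $\varphi_2^-=0$,
\begin{equation}\label{eq:A1}
\int_\Omega\big(\vr a\cdot\varphi+\sigma:\nabla\varphi\big)+\int_\Gamma\big(P\,\varphi^+\cdot N+\mathsf f^+\varphi_1^++\mathsf f^-\varphi_1^-\big)=0 .
\end{equation}
Take $\varphi=\sP_h\Theta$, with $\Theta\in\cV$ smooth and independent of time, and let $\psi=\psi_\Theta$. Then $D_t\varphi$ is also allowed in \eqref{eq:A1}, and $(D_t\varphi)^+\cdot N=(u_1\psi_x+\sk\varphi_1)^+$. Since $D_t\sigma=\bbs(\nabla a-\nabla u\nabla u)+\gamma p\Div u\,\mathbb I$, the transport theorem gives
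\begin{align*}
\ddt\int_\Omega\sigma:\nabla\varphi-\int_\Omega\sigma:\nabla D_t\varphi&=\int_\Omega\big(\bbs(\nabla a)+\mathbb Q\big):\nabla\varphi,\\
\ddt\int_\Gamma\mathsf f^\pm\varphi_1^\pm-\int_\Gamma\mathsf f^\pm(D_t\varphi_1)^\pm&=\int_\Gamma\big(D_t\mathsf f^\pm+\mathsf f^\pm\partial_x(u_1^\pm)\big)\varphi_1^\pm,
\end{align*}
with $\mathbb Q$ as in the statement. The last bracket equals $\alpha J^3b_1^++\mathsf r^+$ on the top and $\alpha_0b_1^-+\mathsf r^-$ on the bottom, which defines $\mathsf r^\pm$.

Differentiate \eqref{eq:A1} in time, in the sense of distributions, and subtract \eqref{eq:A1} written for $D_t\varphi$. Insert $a=b+yRe_2$, and express $\int P\psi$ by \eqref{eq:plate}. The result is
\begin{equation}\label{eq:A2}
\ddt\sm(\mathsf b,\Theta)+\int_\Gamma h_{txx}\psi''-\int_\Omega\vr b\cdot D_t(\sP_h\Theta)+\sA(\mathsf b,\Theta)=\cR(\sP_h\Theta,\psi).
\end{equation}
All terms except the first two define elements of $L^2_t\cV'$. So \eqref{eq:A2} extends to all $\Theta\in\cV$ with $\psi_\Theta\in H^2$.

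Mollify \eqref{eq:A2} in time and test with the mollification $\mathsf b_\epsilon$. This is allowed, because $\psi_{\mathsf b_\epsilon}=\partial_t(h_t)_\epsilon\in H^2$. The map $t\mapsto\sm(t)\in\mathcal L(\cV,\cV')$ is Lipschitz. By Friedrichs' commutator lemma, $\partial_t((\sm\mathsf b)_\epsilon-\sm\mathsf b_\epsilon)\to0$ in $L^2_{\rm loc}\cV'$. In the limit, the first two terms give $\frac12\ddt M_1^2+\frac12\sm'(\mathsf b,\mathsf b)$. By the continuity equation, for fixed $\Theta$,
\[
\sm'(\Theta,\Theta)=2\int_\Omega\vr\,\sP_h\Theta\cdot D_t(\sP_h\Theta).
\]
Hence $\frac12\sm'(\mathsf b,\mathsf b)$ cancels the third term. This is the asserted identity, and its right side is integrable up to $t=0$.

Finally, $(w_t,h_{txx})$ is weakly continuous in $\cH\times L^2$ by \eqref{eq:weak}. By \eqref{eq:E0} it is strongly continuous at $t=0$. The terms $\cN$ and $R$ are continuous in $L^2$. So $M_1$ attains its initial value. \qed

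\end{document}
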